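\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On Chisini's problem for Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to\mathbb P^n$ be a Lagrangian fibration of a projective
hyperk\"ahler manifold, with unipotent local monodromy. We prove that
if its discriminant is irreducible and has multiplicity at most two
outside codimension three, then the discriminant alone determines the
family of smooth fibres up to isogeny among such fibrations.
\end{abstract}

\maketitle

Let $X$ be a projective irreducible holomorphic symplectic manifold
over $\mathbb C$ of dimension $2n\geq 4$, with symplectic form
$\sigma$. A {\it Lagrangian fibration} is a surjective morphism
$\pi:X\to\mathbb P^n$ with connected Lagrangian fibres $X_b$. Its
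critical values form a hypersurface $\Delta$ (see \cite{HO1}), called
the {\it discriminant}. We give $\Delta$ the reduced structure and put
$U=\mathbb P^n\setminus\Delta$. Over $U$, the fibration is a torsor
under an abelian scheme $A\to U$. Two fibrations with the same
discriminant are called {\it isogenous} if their abelian schemes are
isogenous over $U$. We say that $\pi$ is {\it generic} if

$(i)$ $\Delta$ is irreducible;

$(ii)$ the monodromy of $H_1(X_b,\mathbb Q)$ around a smooth point of
$\Delta$ is unipotent;

$(iii)$ the points of multiplicity $\geq 3$ on $\Delta$ form a set of
codimension $\geq 3$ in $\mathbb P^n$.

Condition $(ii)$ holds if the general singular fibre is semistable.
Condition $(iii)$ holds if a general plane section of $\Delta$ has only
nodes and cusps. Examples are given in Corollary \ref{ex}.

Chisini \cite{Chi} asked whether a generic covering of the plane can be
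recovered from its branch curve (see \cite{Ku}, \cite{Nem}). We consider
the same question for Lagrangian fibrations: does $\Delta$ determine $A$
up to isogeny? This is the uniqueness form of the Shafarevich problem
for these families.

The earlier results known to us are of two kinds. The first kind gives
finiteness. Faltings \cite{Fa} proved boundedness for principally
polarized abelian schemes over a fixed curve, and Sawon \cite{Sa1}
proved a finiteness theorem for Lagrangian fibrations. The second kind
reconstructs the fibration when its fibres are assumed to be Jacobians.
This was done by Markushevich \cite{Mar} in genus $2$ and by Sawon
\cite{Sa2} in several higher genera. The following theorem gives
uniqueness. It does not assume that the fibres are Jacobians or that
there is a section, and the two manifolds are not assumed to have the
same deformation type or the same type of polarization on the fibres.

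\begin{thm}\label{main}
Two generic Lagrangian fibrations $\pi:X\to\mathbb P^n$ and
$\pi':X'\to\mathbb P^n$ with the same discriminant are isogenous.
\end{thm}

\proof We compare the cubic differentials attached to $\pi$ and $\pi'$
by Donagi and Markman \cite{DM}. First we show that such a cubic has a
simple pole along $\Delta$, and that the divisor of its residue on the
normalization of $\Delta$ determines the fibration up to isogeny. Then
we compute this divisor at the double points and find that it depends
only on $\Delta$.

Write $T$ and $\Omega$ for the tangent and cotangent bundles of
$\mathbb P^n$, and put $U_1=\mathbb P^n\setminus\text{Sing}\,\Delta$.
The complement of $U_1$ has codimension at least two, and $\Omega$ is a
sum of negative line bundles on every line. Therefore
\begin{equation}\label{van}
H^0(U_1,\Omega^{\otimes m})=0\qquad\text{for } m\geq 1 .
\end{equation}

Let $V$ be the local system on $U$ with fibres $H_1(X_b,\mathbb Q)$, and
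let $\mathcal V=V\otimes\mathcal O_U$, with its flat connection
$\nabla$. Fix a K\"ahler form $\omega$ on $X$ with integral class. It
defines a flat rational symplectic form $Q$ on $V$. The periods of
$\sigma$ define a surjection
$$
\rho:\mathcal V\to\Omega_{\mid U},\qquad
\rho(\gamma)(v)=\int_\gamma \iota_{\widetilde v}\,\sigma ,
$$
where $\widetilde v$ is a lift of the tangent vector $v$ along the
fibre. If $\gamma$ is flat, then $\rho(\gamma)$ is a closed $1$-form,
since $\sigma$ is closed. The kernel $F$ of $\rho$ is the Hodge
subbundle of $\mathcal V$. It is Lagrangian for $Q$, so we can identify
$F$ with $T_{\mid U}$ by the rule
\begin{equation}\label{id}
Q(v,\gamma)=\rho(\gamma)(v).
\end{equation}
The Hermitian form $h(v)=\pm iQ(v,\overline v)$ on $V_{\mathbb C}$ has
signature $(n,n)$. We choose the sign so that $h$ is positive on $F$.

By $(ii)$, the bundle $\mathcal V$ has a canonical extension
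$\overline{\mathcal V}$ to $U_1$, on which $\nabla$ has logarithmic
poles with nilpotent residue. By \cite{Sch}, $F$ extends to a subbundle
$\overline F\subset\overline{\mathcal V}$, and $Q$ identifies
$\overline F$ with the dual of $\overline{\mathcal V}/\overline F$.
Below, $|\cdot|$ denotes the Fubini -- Study norm on $T$ and $\Omega$.

\begin{lem}\label{ext}
The map $\rho$ extends to an isomorphism
$\overline{\mathcal V}/\overline F\simeq\Omega_{\mid U_1}$, and hence
$\overline F\simeq T_{\mid U_1}$. There is a constant $\varepsilon_0>0$
such that $h(v)\geq\varepsilon_0|v|^2$ for all $v\in T_{\mid U}$.
\end{lem}

\proof A local section $\xi$ of $\Omega$ defines a vertical vector field
$v_\xi$ on $X$, dual to $\pi^*\xi$ with respect to $\sigma$. The class
of the $(0,1)$-form $\iota_{v_\xi}\omega$ gives a homomorphism
$\mu:\Omega\to R^1\pi_*\mathcal O_X$ on $\mathbb P^n$. Identify $V$ with
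$R^1\pi_*\mathbb Q_{\mid U}$ by means of $Q$. Then over $U$ the map $\mu$
is, up to sign, the inverse of $\rho:\mathcal V/F\to\Omega$.

By Matsushita's theorem \cite{Mat}, $R^1\pi_*\mathcal O_X\simeq\Omega$.
So the determinant of $\mu$ is a non-zero constant, and $\mu$ is an
isomorphism. By Theorem 2.6 in \cite{Ko}, wherever the discriminant has
normal crossings, $R^1\pi_*\mathcal O_X$ is the quotient of the lower
canonical extension of $R^1\pi_*\mathbb C\otimes\mathcal O_U$ by its
Hodge subbundle. Over $U_1$ this quotient is
$\overline{\mathcal V}/\overline F$. This proves the first assertion.

Up to a constant factor, the Hodge norm of a class in
$H^1(X_b,\mathcal O)$ is the $L^2$-norm of its harmonic representative.
Thus the Hodge norm of $\mu(\xi)$ is bounded by a constant times the
$L^2$-norm of $\iota_{v_\xi}\omega$ on $X_b$. The latter is $O(|\xi|)$
uniformly in $b\in U$, since $X$ is compact and all smooth fibres have
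the same volume. Passing to the dual norms gives the second assertion.
\qed \\

The Donagi -- Markman cubic is the tensor
$$
C(u,v,w)=Q(\nabla_u v,w),\qquad u\in T,\quad v,w\in F=T .
$$
It is symmetric in all three arguments. Indeed, for a flat symplectic
basis $\gamma_i,\gamma_i^*$ we can write $\rho(\gamma_i)=da_i$ and
$\rho(\gamma_i^*)=\sum_j\tau_{ij}\,da_j$, where the $a_i$ are local
coordinates and $(\tau_{ij})$ is the symmetric period matrix. Up to a
common sign, the coefficients of $C$ are
$\partial\tau_{ij}/\partial a_l$. They are symmetric in $j$ and $l$,
because the forms $\rho(\gamma_i^*)$ are closed.

Let $f$ be a local equation of $\Delta$ at a smooth point. By Lemma
\ref{ext}, the tensor $fC$ is holomorphic there. Hence $C$ is a global
section of $\text{Sym}^3\Omega\otimes\mathcal O(\Delta)$ on
$\mathbb P^n$, and along $\Delta$ we have
\begin{equation}\label{res}
fC=df\otimes r,\qquad r(v,w)=-\frac{1}{2\pi i}\,Q(Nv,w).
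\end{equation}
Here $N$ is the logarithm of the local monodromy. The residue $r$ is a
rational section of $(\text{Sym}^2\Omega)_{\mid\Delta}$, regular on the
smooth locus of $\Delta$. The next lemma is a form of the known local
description of a general singular fibre (compare \cite{HO1},
\cite{HO2}).

\begin{lem}\label{one}
At a smooth point of $\Delta$, the local monodromy is a transvection
$\gamma\mapsto\gamma+\kappa\,Q(\gamma,\delta)\delta$ with
$\kappa\in\mathbb Q^*$ and $0\neq\delta\in V$. The form $\rho(\delta)$
is holomorphic near this point. Along $\Delta$ it is non-zero and
conormal to $\Delta$, and $r=\frac{\kappa}{2\pi i}\,\rho(\delta)^2$.
\end{lem}

\proof By \cite{Sch}, we have $N^2=0$. Moreover, in the limit mixed
Hodge structure at any smooth point of $\Delta$, the space $\overline F$
maps onto $V_{\mathbb C}/\ker N$. The form $Q(N\cdot,\cdot)$ is
non-degenerate on this quotient, so $r$ and $N$ have the same rank. On
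the other hand, $df\otimes r$ is symmetric by (\ref{res}). Hence
$r(v,\cdot)=0$ whenever $df(v)=0$, that is, $r$ is a multiple of $df^2$.
Thus $N$ has rank at most one.

By $(i)$, the meridians of $\Delta$ are conjugate in $\pi_1(U)$, and they
generate this group. If $N=0$, then $V$ is constant and $\Omega_{\mid U_1}$
is a quotient of a trivial bundle by Lemma \ref{ext}. This contradicts
(\ref{van}). So $N$ has rank one and
$N\gamma=\kappa\,Q(\gamma,\delta)\delta$. The vector $\delta$ is locally
invariant, so it is a section of $\overline{\mathcal V}$. The formula for
$r$ follows from (\ref{id}) and (\ref{res}). \qed \\

Since the meridians are conjugate, we can use the same $\kappa$ for all
of them. The {\it vanishing cycle} $\delta$ of a meridian is then defined
up to sign.

Let $\widetilde\Delta$ be the normalization of $\Delta$. For a prime
divisor $D\subset\widetilde\Delta$, let $w_D\in\mathbb Z$ be the order of
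the pole of $r$ along $D$, where $r$ is regarded as a rational section
of the pull-back of $\text{Sym}^2\Omega$. Put $W=\sum w_DD$. By Lemma
\ref{one}, the divisor $W$ is supported over $\text{Sing}\,\Delta$. We
mark the corresponding objects for $\pi'$ with a prime.

\begin{lem}\label{glob}
Let $\pi$ and $\pi'$ satisfy $(i)$ and $(ii)$. If $\Delta=\Delta'$ and
$W=W'$, then $\pi$ and $\pi'$ are isogenous.
\end{lem}

\proof Both $r$ and $r'$ are multiples of $df^2$, so $r'/r$ is a
non-zero rational function on the irreducible normal projective variety
$\widetilde\Delta$. Its divisor is $W-W'=0$. Hence $r'=\lambda r$ with
$\lambda\in\mathbb C^*$. By (\ref{res}), the cubic $C'-\lambda C$ is
holomorphic on $U_1$, and (\ref{van}) gives $C'=\lambda C$.

By Lemma \ref{ext}, the logarithmic Higgs bundle
$\overline F\oplus\overline{\mathcal V}/\overline F$ of $V$ is
$T\oplus\Omega$. Its Higgs field $T\to\Omega\otimes\Omega(\log\Delta)$ is
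$-C$. Rescaling one summand by $\lambda$, we see that the Higgs bundles
of $V$ and $V'$ are isomorphic over $U_1$.

Restrict them to a general line $\ell\subset U_1$. We use the following
consequence of the main theorem of \cite{Si}: on a punctured curve, the
complex local system of a polarized variation of Hodge structure with
unipotent local monodromies is determined by the graded logarithmic
Higgs bundle of its canonical extension. So $V_{\mathbb C}$ and
$V'_{\mathbb C}$ are isomorphic on $\ell\cap U$. By Zariski's theorem,
$\pi_1(\ell\cap U)$ maps onto $\pi_1(U)$, so they are isomorphic on $U$.
The intertwining maps form a vector space defined over $\mathbb Q$, and
the invertible ones form a non-empty Zariski open subset of it.
Therefore there is an isomorphism $\varphi:V\to V'$ of rational local
systems.

The map $\varphi$ extends to the canonical extensions. The induced map
$$
T=\overline F\longrightarrow\overline{\mathcal V'}/\overline{F'}=\Omega
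$$
vanishes by (\ref{van}). Thus $\varphi(F)=F'$, and $\varphi$ is an
isomorphism of rational variations of Hodge structure. Abelian schemes
over $U$ are equivalent to polarizable integral variations of type
$\{(-1,0),(0,-1)\}$ (\cite{De}, 4.4.3). Hence a multiple of $\varphi$ is
an isogeny $A\to A'$. \qed \\

It remains to show that, under condition $(iii)$, the divisor $W$ depends
only on $\Delta$. For this we need a lower bound for the periods.

\begin{lem}\label{low}
Let $\gamma_1,\dots,\gamma_{2n}$ be a basis of the fibre of $V$ at a point
$b_0\in U$. Let $\delta$ be a non-zero vector in the complexified fibre
with $Q(\delta,\overline\delta)=0$. Then there is $\varepsilon>0$ such
that, after parallel transport along any path in $U$ starting at $b_0$,
we have
$$
|\rho(\delta)|\cdot\max_i|\rho(\gamma_i)|\geq\varepsilon .
$$
\end{lem}

\proof The hyperplane $H=\{v\mid Q(v,\delta)=0\}$ is the $h$-orthogonal
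complement of the null vector $\overline\delta$. It contains no positive
definite subspace of dimension $n$, since the orthogonal complement of
such a subspace is negative definite.

Fix a vector $\gamma_0$ with $Q(\gamma_0,\delta)=1$. At the end point $b$
of the path, consider the linear map
$$
F_b\to H,\qquad v\mapsto v_0=v-t\gamma_0,\quad t=Q(v,\delta).
$$
Since $\dim F_b=n$, there is $v\in F_b=T_b$ with $|v|=1$ and
$h(v_0)\leq 0$. Put $M=\max_i|\rho(\gamma_i)|$. By (\ref{id}), the
coordinates of $v$ in the flat basis are $O(M)$, and
$|t|\leq|\rho(\delta)|=O(M)$. The implied constants do not depend on the
path. By Lemma \ref{ext},
$$
\varepsilon_0\leq h(v)\leq h(v)-h(v-t\gamma_0)=O(|\rho(\delta)|\,M),
$$
as required. \qed \\

Let $o$ be a general point of a component of $\text{Sing}\,\Delta$ of
codimension two in $\mathbb P^n$. By $(iii)$ and the Weierstrass
preparation theorem, there are coordinates $(x,y,z_1,\dots,z_{n-2})$,
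centred at $o$, in which
$$
\Delta=\{y^2=x^k\},\qquad k\geq 2 .
$$

\begin{lem}\label{loc}
Either $k=2$, and $r$ is regular and non-zero at $o$ on both branches of
$\Delta$; or $3$ divides $k$, and $|x|^{k/6}|r|$ lies between two
positive constants on the smooth locus of $\Delta$ near $o$.
\end{lem}

\proof The local fundamental group of the complement of $\Delta$ is
generated by the two standard meridians $g_1,g_2$ on a nearby line
parallel to the $y$-axis. They satisfy
\begin{equation}\label{art}
g_1g_2g_1\cdots=g_2g_1g_2\cdots\qquad(k\text{ factors on each side}),
\end{equation}
and $(g_1g_2)^k$ is central. Let $M_1,M_2$ be their monodromies and
$\delta_1,\delta_2$ their vanishing cycles. Put
$e=\kappa\,Q(\delta_1,\delta_2)\in\mathbb Q$, so that
\begin{equation}\label{mat}
M_1\delta_2=\delta_2-e\delta_1,\qquad M_2\delta_1=\delta_1+e\delta_2 .
\end{equation}
The trace of $M_1M_2$ is the integer $2n-e^2$. Hence $e\in\mathbb Z$.

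We will use the following remark. If $s$ is a section of
$\overline{\mathcal V}$ over the part of $U_1$ near $o$, then $\rho(s)$
extends holomorphically to $o$, by Lemma \ref{ext} and Hartogs' theorem.
This applies to every flat section fixed by $M_1$ and $M_2$. We will
apply Lemma \ref{low} along the ray
$$
\Gamma=\{x=0,\ z_1=\dots=z_{n-2}=0,\ y>0\}\subset U,\qquad y\to 0 .
$$

{\it Case $e=0$.} The span $I$ of $\delta_1,\delta_2$ is isotropic, and
$M_1$, $M_2$ commute and fix it pointwise. So $\rho(\delta)$ is a closed
holomorphic form near $o$ for each $\delta\in I_{\mathbb C}$.

Let $f_l$ be the equations of the local components of $\Delta$, and let
$N_l$ be the logarithms of the monodromies around them. For any flat
$\gamma$, the expression
$\gamma-\frac1{2\pi i}\sum_l(\log f_l)N_l\gamma$ is a single-valued
section of $\overline{\mathcal V}$. Therefore $\rho(\gamma)=O(|\log y|)$
on $\Gamma$. Suppose that $\rho(\delta)$ vanishes at $o$ for some
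$0\neq\delta\in I_{\mathbb C}$. Then $\rho(\delta)=O(y)$ on $\Gamma$,
which contradicts Lemma \ref{low}. Thus
$\rho:I_{\mathbb C}\to\Omega_o$ is injective.

Write $\rho(\delta_i)=da_i$ with $a_i(o)=0$. By Lemma \ref{one}, a local
component of $\Delta$ whose vanishing cycle is proportional to $\delta_i$
lies in the smooth hypersurface $\{a_i=0\}$. If $\dim I=1$, then the
whole germ of $\Delta$ lies in one smooth hypersurface, which is
impossible. Hence $\dim I=2$, and $\Delta$ consists of two smooth
branches with independent conormal vectors $da_1(o)$ and $da_2(o)$. So
$k=2$, and $r=\frac{\kappa}{2\pi i}\,da_i^2$ is regular and non-zero on
the $i$-th branch.

{\it Case $e\neq 0$.} Locally $V=V_1\oplus V_2$, where $V_1$ is spanned
by $\delta_1,\delta_2$ and the monodromy of $V_2=V_1^\perp$ is trivial.
By (\ref{mat}), $V_1$ is absolutely irreducible, so $(M_1M_2)^k=\pm1$ on
$V_1$. Thus $M_1M_2$ has finite order on $V_1$, and its trace there is
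$2-e^2$. If $e^2=4$, then $M_1M_2=-1$ on $V_1$, which is impossible for
unipotent $M_1$ and $M_2$. Hence $e=\pm1$, and after changing the sign of
$\delta_2$ we may take $e=1$.

Now $M_1M_2M_1=M_2M_1M_2$, while $M_1$ and $M_2$ do not commute.
Cancelling the factors in (\ref{art}) three at a time, we get $k=3j$
for an integer $j$.

Consider the family of elliptic curves
$$
q^2=p^3-3x^jp+2y .
$$
Its discriminant is $\{y^2=x^k\}$. Its vanishing cycles for $g_1$ and
$g_2$ meet once, so by the Picard -- Lefschetz formula its monodromy is
also given by (\ref{mat}) with $e=1$. We identify its first homology with
$V_1$, matching the vanishing cycles, and put
$$
P_1(\gamma)=\int_\gamma\frac{dp}{q},\qquad
P_2(\gamma)=\int_\gamma\frac{p\,dp}{q}.
$$
By Legendre's relation, the determinant of $(P_1,P_2)$ on a flat basis is
a non-zero constant. Hence there are unique single-valued holomorphic
$1$-forms $\alpha,\beta$ on the complement of $\Delta$ such that
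\begin{equation}\label{ab}
\rho(\gamma)=P_1(\gamma)\,\alpha+P_2(\gamma)\,\beta
\qquad\text{for all }\gamma\in V_1 .
\end{equation}
Near a smooth point of $\Delta$, the periods $\rho(\gamma)$,
$P_1(\gamma)$, and $P_2(\gamma)$ are $O(|\log f|)$. By Cramer's rule,
$\alpha$ and $\beta$ are $O(|\log f|^2)$. So they extend holomorphically
across the smooth locus of $\Delta$, and then to a neighbourhood of $o$.

We claim that $\alpha(o)\neq 0$. On $\Gamma$, the periods $P_1(\gamma)$
and $P_2(\gamma)$ are constant multiples of $y^{-1/6}$ and $y^{1/6}$,
respectively. If $\alpha(o)=0$, then (\ref{ab}) gives
$\rho(\gamma)=O(y^{1/6})$ on $\Gamma$ for $\gamma\in V_1$. For
$\gamma\in V_2$ the form $\rho(\gamma)$ is holomorphic at $o$, hence
bounded. This contradicts Lemma \ref{low} with $\delta=\delta_1$, and
the claim follows.

At a smooth point of $\Delta$ the elliptic curve becomes
$q^2=(p-p_0)^2(p+2p_0)$, where $p_0^2=x^j$ and $p_0^3=y$. The periods of
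the vanishing cycle $\delta$ are computed by residues at $p=p_0$, and
(\ref{ab}) becomes
$$
\rho(\delta)=\pm\frac{2\pi i}{\sqrt{3p_0}}\,(\alpha+p_0\beta).
$$
Since $|p_0|=|x|^{k/6}$ and $\alpha(o)\neq0$, the assertion follows from
Lemma \ref{one}. \qed \\

Every prime divisor of $\widetilde\Delta$ lying over
$\text{Sing}\,\Delta$ dominates a component of $\text{Sing}\,\Delta$ of
codimension two in $\mathbb P^n$. By Lemma \ref{loc}, its coefficient in
$W$ depends only on the number $k$, that is, only on $\Delta$. Therefore
$W=W'$, and Lemma \ref{glob} gives Theorem \ref{main}. \qed

\begin{cor}
In Theorem \ref{main}, suppose that $\pi_1(U)$ acts irreducibly on
$H_1(X_b,\mathbb Z/p)$ for every prime $p$. Then $X$ and $X'$ are, over
$U$, torsors under the same abelian scheme.
\end{cor}

\proof Rescale the map $\varphi$ of Lemma \ref{glob} so that
$\varphi^{-1}$ maps $H_1(X'_b,\mathbb Z)$ into $H_1(X_b,\mathbb Z)$ and
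is not divisible by any prime. Modulo each $p$, its image is a non-zero
invariant subspace, hence the whole space. So $\varphi$ is an isomorphism
of integral variations, and $A\simeq A'$. \qed

\begin{cor}\label{ex}
Let $Y$ be a general quartic surface in $\mathbb P^3$ or a general cubic
fourfold in $\mathbb P^5$. Let $\pi$ be a Lagrangian fibration
satisfying $(ii)$ whose discriminant is the dual hypersurface of $Y$.
Then $A$ is isogenous to the family of Jacobians, respectively of
intermediate Jacobians, of the smooth hyperplane sections of $Y$.
\end{cor}

\proof These two families extend to Lagrangian fibrations (\cite{Mu},
\cite{LSV}) whose discriminant is the dual hypersurface. It is
irreducible, and $(ii)$ holds by the Picard -- Lefschetz formula. By
\cite{Di}, the multiplicity of the dual hypersurface at a point is the
total Milnor number of the corresponding hyperplane section. Plane
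quartics and cubic threefolds with total Milnor number at least $3$ form
sets of codimension $3$. So $(iii)$ holds for general $Y$, and Theorem
\ref{main} applies. \qed \\

Some hypotheses on $\pi$ are needed in Theorem \ref{main}. For elliptic
curves $E$ and $E'$, the generalized Kummer manifold of $E\times E'$
fibres over the linear system $|(n+1)0_E|=\mathbb P^n$, with smooth
fibres $(E')^n$. The discriminant consists of the non-reduced divisors.
It satisfies $(i)$ and $(iii)$ and does not depend on $E'$. So $(ii)$
cannot be omitted.

There are also non-isotrivial examples, with reducible discriminant. The
elliptic K3 surfaces $q^2=p^3-3t^8p+2$ and $q^2=p^3-3p+2t^{12}$ both have
discriminant $\{t^{24}=1\}$. Their fibres at $t=0$ have $j$-invariants
$0$ and $1728$, so they are not isogenous. The Hilbert schemes of $n$
points on these two surfaces therefore carry non-isogenous Lagrangian
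fibrations with the same discriminant.

We do not know whether $(iii)$ can be omitted. Without it we have only
proved, in Lemma \ref{glob}, that the pair $(\Delta,W)$ determines the
fibration up to isogeny. When $(iii)$ holds, Lemma \ref{loc} also
restricts the hypersurfaces that can occur as discriminants.

\begin{cor}
Let $\pi$ be a generic Lagrangian fibration and let $d=\deg\Delta$. The
singular points of a general plane section of $\Delta$ are of types
$A_1$ and $A_{3j-1}$, $j\geq1$. If they consist of $\nu$ nodes and $c$
ordinary cusps, then
$$
2d^2=4\nu+7c .
$$
\end{cor}

\proof The first assertion is contained in Lemma \ref{loc}. On the
normalization of the plane section, the differential of the equation of
$\Delta$ is a section of $\Omega(d)$. It vanishes to order $1$ at each of
the $2\nu$ points over the nodes and to order $3$ at each cusp. So it
spans a line subbundle $L\subset\Omega$ of degree $2\nu+3c-d^2$. By Lemmas
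\ref{one} and \ref{loc}, $r$ is a meromorphic section of $L^{2}$ with no
zeros, whose only poles are simple poles at the cusps. Hence
$2(2\nu+3c-d^2)=-c$. \qed \\

For instance, the curve dual to a general plane sextic is the
discriminant of a fibration in \cite{Mar}. It has $d=30$, $\nu=324$, and
$c=72$, and both sides of the formula equal $1800$.

\begin{thebibliography}{LSV}

\bibitem[Chi]{Chi} O. Chisini, {\it Sulla identit\`a birazionale delle
funzioni algebriche di due variabili dotate di una medesima curva di
diramazione}, Rend. Ist. Lombardo {\bf 77} (1944), 339--356.

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge, II}, Publ. Math.
IH\'ES {\bf 40} (1971), 5--57.

\bibitem[Di]{Di} A. Dimca, {\it Milnor numbers and multiplicities of dual
varieties}, Rev. Roumaine Math. Pures Appl. {\bf 31} (1986), 535--538.

\bibitem[DM]{DM} R. Donagi and E. Markman, {\it Cubics, integrable
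systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. {\bf 9}
(1996), 199--221.

\bibitem[Fa]{Fa} G. Faltings, {\it Arakelov's theorem for abelian
varieties}, Invent. Math. {\bf 73} (1983), 337--347.

\bibitem[HO1]{HO1} J.-M. Hwang and K. Oguiso, {\it Characteristic
foliation on the discriminant hypersurface of a holomorphic Lagrangian
fibration}, Amer. J. Math. {\bf 131} (2009), 981--1007.

\bibitem[HO2]{HO2} J.-M. Hwang and K. Oguiso, {\it Local structure of
principally polarized stable Lagrangian fibrations}, in: Minimal Models
and Extremal Rays, Adv. Stud. Pure Math. {\bf 70} (2016).

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Higher direct images of dualizing
sheaves, II}, Ann. of Math. {\bf 124} (1986), 171--202.

\bibitem[Ku]{Ku} Vik. S. Kulikov, {\it On Chisini's conjecture}, Izv.
Math. {\bf 63} (1999), 1139--1170.

\bibitem[LSV]{LSV} R. Laza, G. Sacc\`a, and C. Voisin, {\it A
hyper-K\"ahler compactification of the intermediate Jacobian fibration
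associated with a cubic $4$-fold}, Acta Math. {\bf 218} (2017), 55--135.

\bibitem[Mar]{Mar} D. Markushevich, {\it Lagrangian families of Jacobians
of genus $2$ curves}, J. Math. Sci. {\bf 82} (1996), 3268--3284.

\bibitem[Mat]{Mat} D. Matsushita, {\it Higher direct images of dualizing
sheaves of Lagrangian fibrations}, Amer. J. Math. {\bf 127} (2005),
243--259.

\bibitem[Mu]{Mu} S. Mukai, {\it Symplectic structure of the moduli space
of sheaves on an abelian or K3 surface}, Invent. Math. {\bf 77} (1984),
101--116.

\bibitem[Nem]{Nem} S. Yu. Nemirovski, {\it Kulikov's theorem on the
Chisini conjecture}, Izv. Math. {\bf 65} (2001), 71--74.

\bibitem[Sa1]{Sa1} J. Sawon, {\it A finiteness theorem for Lagrangian
fibrations}, J. Algebraic Geom. {\bf 25} (2016), 431--459.

\bibitem[Sa2]{Sa2} J. Sawon, {\it On Lagrangian fibrations by Jacobians,
I}, J. Reine Angew. Math. {\bf 701} (2015), 127--151.

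\bibitem[Sch]{Sch} W. Schmid, {\it Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. {\bf 22} (1973),
211--319.

\bibitem[Si]{Si} C. Simpson, {\it Harmonic bundles on noncompact curves},
J. Amer. Math. Soc. {\bf 3} (1990), 713--770.

\end{thebibliography}

\end{document}
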